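\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{The fibres of the Prym map of Klein coverings in genus 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
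We determine every fibre of the Prym map of \'etale Klein coverings of genus 3 curves, answering a question of Bor\'owka and Ortega. On non-isotropic coverings the map is injective. On isotropic coverings it is generically injective but not injective: it identifies the points of an irreducible divisor by an explicit involution, and it makes no other identification. As an application, every \'etale $\ZZ_2^k$-covering of a genus 3 curve with $k\geq3$ is determined by its Prym variety.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus 3 and let $V\subset JC[2]$ be a subgroup of order four. The pair $(C,V)$ defines a Klein covering $f:\tC\to C$, that is, an \'etale Galois covering with group $\ZZ_2^2$. Its Prym variety $P(C,V)=(\ker\Nm_f)^0$ has dimension 6 and inherits a polarisation $\Xi$ from $J\tC$. The subgroup $V$ may or may not be isotropic for the Weil pairing. Accordingly there are two irreducible six-dimensional moduli spaces and two Prym maps
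$$
\cP_3^{iso}:\cR_3^{iso}\to\cA_6^{(1,1,1,2,2,4)},\qquad
\cP_3^{ni}:\cR_3^{ni}\to\cA_6^{(1,1,1,1,4,4)}.
$$

For \'etale double coverings of genus 3 curves, the fibres of the Prym map are threefolds, described by Verra \cite{V}. For \'etale cyclic coverings of higher degree, Prym--Torelli theorems are available over hyperelliptic curves (\cite{BNOS}, \cite{Sh}) and over general curves of genus at least 7 (\cite{BS}). For Klein coverings, Bor\'owka and Ortega proved injectivity in genus 2 (\cite{BO20}) and when $\tC$ is hyperelliptic (\cite{BO24}). The main theorem of \cite{BO26} says that the two maps above are injective on the five-dimensional loci where $C$ is hyperelliptic. It is deduced there that both maps are generically finite, and \cite[Question 6.3]{BO26} asks whether they are injective.

In this article we answer that question by computing all the fibres. Suppose that $C$ is a plane quartic and $V$ is isotropic. Exactly one orbit of $V$ on the theta characteristics consists of odd ones. The eight points of contact of these four bitangents are cut out by a unique conic, which we call the \emph{contact conic}. Let $\cD\subset\cR_3^{iso}$ be the locus where $C$ is non-hyperelliptic and the contact conic is singular. For $a,b\in\CC^2$ and a $2\times2$ matrix $M$, consider the quartic
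$$
C(a,b,M):\quad\bigl(z^2-(b_1x_1+b_2x_2)^2\bigr)^2=16\,x_1x_2l_1l_2,
\qquad l_i=M_{i1}x_1+M_{i2}x_2-a_iz.
$$
When it is smooth, we regard it as a point of $\cD$ by means of the bitangents $x_1,x_2,l_1,l_2$. Every point of $\cD$ has this form. Our main result reads as follows.

\begin{thm}\label{main}
\begin{enumerate}
\item The Prym map $\cP_3^{ni}$ is injective on the whole of $\cR_3^{ni}$.
\item The fibre of $\cP_3^{iso}$ through any point of $\cR_3^{iso}\setminus\cD$ consists of that point alone.
\item If $C(a,b,M)$ is smooth, then so is $C(b,a,M^t)$, and the fibre of $\cP_3^{iso}$ through $C(a,b,M)$ is
$$\{\,C(a,b,M),\ C(b,a,M^t)\,\}.$$
The locus $\cD$ is irreducible of dimension 5, and at its general point these two coverings are not isomorphic.
\end{enumerate}
In particular, $\cP_3^{iso}$ is birational onto its image and is not injective.
\end{thm}

For example, the quartics
\begin{equation}\label{example}
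(z^2-x^2)^2=xy(x+y)(x-y),\qquad z^4=xy(x+y-4z)(x-y),
\end{equation}
with the four bitangents displayed, define non-isomorphic Klein coverings with the same polarised Prym variety.

The proof starts, as in \cite{BNOS} and \cite{BO26}, by locating the deck group inside $\Aut(P,\Xi)$. This turns the Prym variety into three principally polarised abelian surfaces glued along their 2-torsion. If $C$ is a quartic, these surfaces record the singular fibres of three conic bundles on the double plane $S$ branched along $C$. In the non-isotropic case the gluing presents $S$ as the blow-up of $\PP^1\times\PP^1$ at six known points. In the isotropic case $S$ is the blow-up at two points of a double covering of $\PP^1\times\PP^1$. The Prym variety gives the first coordinates and the second coordinates of the two points, but not how they are paired. The second pairing is admissible exactly along $\cD$.

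The ambiguity disappears for larger groups, as the following application shows.

\begin{thm}\label{higher}
Let $k\geq3$. Every connected \'etale $\ZZ_2^k$-covering of a curve of genus 3 is determined, among all such coverings, by its polarised Prym variety.
\end{thm}

Section 1 recalls the classical facts that we use and reduces the problem to triples of abelian surfaces. Section 2 treats non-isotropic coverings. Sections 3 and 4 treat isotropic coverings of hyperelliptic curves and of quartics, and Section 5 proves Theorem \ref{higher}. Injectivity on the hyperelliptic loci is due to \cite{BO24} and \cite{BO26}. We give different proofs of those cases because Section 5 needs a more precise statement.

\section{Preliminaries}

Divisor classes are written additively and the Weil pairing $\langle\ ,\ \rangle$ takes values in $\FF_2$. The transvection along $v$ is $\tau_v(x)=x+\langle x,v\rangle v$. Isomorphisms of Prym varieties are always assumed to preserve the polarisations. Objects attached to a second curve $C'$ of genus 3 carry a prime.

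\subsection{Double coverings of plane quartics}
Let $\pi:C_\eta\to C$ be the double covering given by $0\ne\eta\in JC[2]$. Its Prym surface $P_\eta$ is principally polarised, and $\pi^*$ gives a symplectic identification
$$P_\eta[2]=\eta^\perp/\langle\eta\rangle,$$
see \cite{M}.

Recall that an isomorphism $\phi:JX\to JX'$ of polarised Jacobians of genus 2 comes from an isomorphism of curves. Hence it induces a projectivity $m:\PP^1\to\PP^1$ matching the six branch points. Since $Sp_4(\FF_2)=S_6$, bijections between the branch sets correspond one to one to symplectic isomorphisms $JX[2]\to JX'[2]$. The transposition of two Weierstrass points corresponds to the transvection along their difference.

If $C$ is non-hyperelliptic, let $D_\theta$ denote the effective divisor of an odd theta characteristic $\theta$. There are six pairs $\{\theta,\theta+\eta\}$ of odd theta characteristics (\cite[\S5.4]{D}). The next lemma is classical, compare \cite{V} and \cite{Br}. We include a proof to keep track of the 2-torsion.

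\begin{lem}\label{genus2}
If $C$ is non-hyperelliptic, then $P_\eta$ is the Jacobian of the double covering of the line $|K_C+\eta|$ branched at the six divisors $D_\theta+D_{\theta+\eta}$. The Weierstrass points attached to $\theta$ and $\theta'$ differ by $\pi^*(\theta-\theta')$.
\end{lem}
\begin{proof}
By \cite[\S6]{M}, the curve
$$X=\{N\in\Pic^4C_\eta:\ \Nm N=K_C,\ h^0(N)\text{ even and positive}\}$$
is a translate of a theta divisor of $P_\eta$. Moreover, suppose that $s,t$ is a basis of $H^0(N)$ and that $s\,\sigma^*t-t\,\sigma^*s\in H^0(K_C+\eta)$ is non-zero, where $\sigma$ is the covering involution. Then $X$ is smooth at $N$, and this form is its conormal direction.

It follows that the six points $\pi^*\theta$ are smooth points of $X$, with distinct Gauss images $D_\theta+D_{\theta+\eta}$. The Gauss map of a union of two elliptic curves takes only two values. So $X$ is smooth of genus 2 and its Gauss map is the hyperelliptic map. The points $\pi^*\theta$ are fixed by the symmetry $N\mapsto K_{C_\eta}-N$, so they are the Weierstrass points.
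\end{proof}

\subsection{Hyperelliptic curves}\label{hyp}
Let $C\to\PP^1$ be a double covering with branch set $\Delta$. The points of $JC[2]$ are the classes $[I]$ of even subsets $I\subset\Delta$ modulo complement. The quadratic form $\kappa([I])=|I|/2\bmod2$ refines the Weil pairing, and its orthogonal group $O_6^+(\FF_2)\simeq S_8$ is the permutation group of $\Delta$ (see \cite[\S5.2]{D}). We have
\begin{equation}\label{kappa}
\kappa\circ\tau_v=\kappa+(\kappa(v)+1)\langle\,\cdot\,,v\rangle.
\end{equation}

Let $J_I$ be the Jacobian of the double covering of $\PP^1$ branched at $I$. By \cite[p.~346]{M}, pullback gives
$$P_{[I]}=J_I\times J_{\Delta\setminus I}.$$
The point of $J_I[2]$ defined by an even subset $I_0\subset I$ becomes the class of $[I_0]$, since both pull back to the same divisor class on $C_{[I]}$. If $|I|=4$, then $\kappa$ descends to $P_{[I]}[2]$, where it equals 1 exactly at the non-zero points of the two elliptic factors. Thus any isomorphism between two such Prym surfaces preserves $\kappa$.

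Let $\tC\to C$ be given by a subgroup of $JC[2]$ of order $2^k$. Then $\tC\to\PP^1$ is Galois with group $\ZZ_2^{k+1}$. The inertia group at each point of $\Delta$ is generated by one of the $2^k$ lifts $j$ of the hyperelliptic involution. If $j$ occurs at $n_j$ points, it has $2^kn_j$ fixed points.

For $k=2$ we get a partition $\Delta=R_0\sqcup R_1\sqcup R_2\sqcup R_3$, and the non-zero elements of $V$ are $\eta_i=[R_0\cup R_i]$. The possibilities, named as in \cite{BO26}, are the following.
$$
\begin{array}{c|c|c|c}
\text{type}&(|R_0|,|R_1|,|R_2|,|R_3|)&V&\text{products among the }P_{\eta_i}\\ \hline
\text{I.1}&(5,1,1,1)&\text{non-isotropic}&0\\
\text{I.2}&(1,1,3,3)&\text{non-isotropic}&2\\
\text{II.1}&(2,2,2,2)&\text{isotropic}&3\\
\text{II.2}&(0,2,2,4)&\text{isotropic}&1
\end{array}
$$

\subsection{The deck group}
Let $C$ be any curve of genus 3 and let $W\subset JC[2]$ have order $2^k$, with $k\geq2$. Denote by $f:\tC\to C$ the associated covering, by $G=\Hom(W,\pm1)$ its deck group and by $P=P(C,W)$ its Prym variety. The first half of the next proof is the argument of \cite[Proposition 2.1]{BNOS}, \cite[Proposition 1.12]{BO26} and \cite[Proposition 2.1]{BS}.

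\begin{prop}\label{deck}
Let $\Phi:P(C,W)\to P(C',W')$ be an isomorphism. Either both coverings are Klein coverings of type I.2, or neither is and $\Phi G\Phi^{-1}=G'$.
\end{prop}
\begin{proof}
Let $B$ be the group of automorphisms of $(P,\Xi)$ acting trivially on $K(\Xi)=P\cap f^*JC$. An element of $B$ glues with the identity of $f^*JC$ to a polarised automorphism of $J\tC$. By the Torelli theorem this automorphism is $\pm u_*$ for some $u\in\Aut\tC$. Then $\Nm_f\circ u_*=\pm\Nm_f$, so $u$ descends to an automorphism of $C$ acting as $\pm1$ on $JC$. Hence $B=G$ if $C$ is non-hyperelliptic, and $B=G\cup(-j)G$ otherwise.

An involution of a curve with $n$ fixed points has trace $1-n/2$ on the holomorphic differentials. Therefore the non-trivial elements of $G$ have trace $-2$ on $T_0P$, while $-j$ has trace $2^{k-1}n_j-4$. The latter equals $-2$ only if $k=2$ and $n_j=1$, that is, in types I.1 and I.2. In type I.1 one of the elements $-j$ has trace 6, so it is the identity and $B=G$. In type I.2 the traces of the elements $-j$ are $-2,-2,2,2$, so $B$ has order 8.

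Thus the set of elements of $B$ of trace $-2$ has five elements in type I.2, and equals $G\setminus\{1\}$ in every other case. This set depends only on $(P,\Xi)$.
\end{proof}

\subsection{Triples of abelian surfaces}
Let $V=\{0,\eta_1,\eta_2,\eta_3\}$ and $P_i=P_{\eta_i}$, and let $h_i:\tC\to C_{\eta_i}$ be the quotient maps. The isogeny
$$\mu=h_1^*+h_2^*+h_3^*:P_1\times P_2\times P_3\to P(C,V)$$
pulls $\Xi$ back to four times the product principal polarisation. Since $\Nm_{h_i}\circ\mu$ is twice the $i$-th projection, $\ker\mu$ consists of 2-torsion points. On these, $\mu(v_1,v_2,v_3)=f^*(v_1+v_2+v_3)$. As $\ker f^*=V$, we obtain
\begin{equation}\label{Gamma}
\Gamma:=\ker\mu=\Bigl\{(v_1,v_2,v_3)\in\prod_i\eta_i^\perp/\langle\eta_i\rangle\ :\ v_1+v_2+v_3\in V\Bigr\}.
\end{equation}

If $V$ is non-isotropic, each $P_i[2]$ is identified with $V^\perp$ and $\Gamma\cap P_i=0$. The $P_i$ then embed in $P(C,V)$ and share the 2-torsion subgroup $f^*V^\perp$. If $V$ is isotropic, $\Gamma\cap P_i=V/\langle\eta_i\rangle$ has order 2, and we call its generator $\epsilon_i$.

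\begin{defn}
Let $(C,V)$ and $(C',V')$ be Klein coverings, with the non-zero elements of $V$ and $V'$ numbered. A \emph{triple} between them consists of three isomorphisms $\phi_i:P_i\to P_i'$. It is \emph{compatible} if it maps $\Gamma$ onto $\Gamma'$.

A symplectic isomorphism $\gamma:JC[2]\to JC'[2]$ with $\gamma(\eta_i)=\eta_i'$ induces maps $\gamma_i:P_i[2]\to P_i'[2]$. We call a triple
\begin{itemize}
\item \emph{even} if it acts on 2-torsion as $(\gamma_1,\gamma_2,\gamma_3)$ for some $\gamma$;
\item \emph{odd} if $V$ is isotropic and it acts as $(\gamma_1\tau_{\epsilon_1},\gamma_2,\gamma_3)$ for some $\gamma$;
\item \emph{geometric} if it is even for a $\gamma$ induced by an isomorphism $C\to C'$.
\end{itemize}
When $P_i$ is the Jacobian of a smooth curve, $m_i$ denotes the projectivity induced by $\phi_i$.
\end{defn}

A compatible triple descends to an isomorphism $P(C,V)\to P(C',V')$. It can only exist if $V$ and $V'$ are both isotropic or both non-isotropic. In the isotropic case it satisfies $\phi_i(\epsilon_i)=\epsilon_i'$, and it induces an isomorphism
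\begin{equation}\label{phibar}
\bar\phi:\ JC[2]/V=\bigl(\textstyle\prod_iP_i[2]\bigr)/\Gamma\longrightarrow JC'[2]/V'
\end{equation}
which agrees with $\phi_i$ on $\eta_i^\perp/V$.

\begin{lem}\label{descent}
Let $\Phi:P(C,W)\to P(C',W')$ be an isomorphism with $\Phi G\Phi^{-1}=G'$, and let $\lambda:W\to W'$ be the induced isomorphism of character groups. There are isomorphisms $\phi_\eta:P_\eta\to P'_{\lambda\eta}$, for $\eta\in W\setminus\{0\}$, which form a compatible triple over every Klein subgroup of $W$.
\end{lem}
\begin{proof}
Let $V\subset W$ be any non-zero subgroup, $N\subset G$ its annihilator and $h:\tC\to\tC/N$ the quotient map. The lattice of $P(C,V)$ is the kernel of $H_1(\tC/N,\ZZ)\to H_1(C,\ZZ)$. This is the image of the commutator subgroup of $\pi_1(C)$, which lies in $\pi_1(\tC)$. Hence $\Nm_h:P(C,W)\to P(C,V)$ is surjective on lattices and has connected kernel.

That kernel is therefore the identity component of the kernel of $h^*\Nm_h=\sum_{g\in N}g$. So $\Phi$ descends to an isomorphism $\Phi_V:P(C,V)\to P(C',\lambda V)$, and $h'^*\Phi_V=\Phi h^*$. The map $h^*$ has finite kernel and multiplies the polarisation by $|N|$. It follows that the $\Phi_V$ preserve polarisations and commute with the pullback maps attached to inclusions of subgroups. Take $\phi_\eta=\Phi_{\langle\eta\rangle}$.
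\end{proof}

\begin{lem}\label{parity}
A triple is compatible if and only if it is even or odd.
\end{lem}
\begin{proof}
Even and odd triples are compatible by \eqref{Gamma}. Conversely, take a compatible triple. If $V$ is non-isotropic, then $\Gamma$ contains $(v,v,0)$ and $(v,0,v)$ for all $v\in V^\perp$. So the three $\phi_i$ induce the same map $V^\perp\to V'^\perp$, and we extend it by $\eta_i\mapsto\eta_i'$.

Suppose that $V$ is isotropic. The dual of $JC[2]/V$ is $V^\perp$, so the inverse transpose of $\bar\phi$ is an isomorphism $V^\perp\to V'^\perp$ sending $\eta_i$ to $\eta_i'$. It is an isometry, because $V^\perp/V\simeq\FF_2^2$ has only one non-zero alternating form. By Witt's theorem it extends to a symplectic isomorphism $\gamma$, which by duality induces $\bar\phi$.

Now $\gamma_i^{-1}\phi_i$ is a symplectic automorphism of $P_i[2]$ which is the identity modulo $\epsilon_i$. So it is $1$ or $\tau_{\epsilon_i}$. The transvections $\tau_{\eta_2}$ and $\tau_{\eta_3}$ induce $(\tau_{\epsilon_1},1,\tau_{\epsilon_3})$ and $(\tau_{\epsilon_1},\tau_{\epsilon_2},1)$. Composing $\gamma$ with them if necessary, we get $\gamma_i=\phi_i$ on 2-torsion for $i=2,3$.
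\end{proof}

\subsection{Del Pezzo surfaces}\label{dP}
The double plane $S$ branched along a smooth quartic $C$ is a del Pezzo surface of degree 2, and the anticanonical map of any such surface is of this kind. We view $C$ as the ramification curve in $S$, so that $-K_S|_C=K_C$. We use the following facts from \cite[Chapter IX]{DO} and \cite[Chapter 8]{D}; for (c) see also \cite{Sk}. Isometries of Picard lattices are required to preserve the canonical class.

\begin{enumerate}
\item[(a)] Restriction $r:K_S^\perp\to JC[2]$ is surjective and takes the intersection form modulo 2 to the Weil pairing. Every non-zero point is the image of a root, that is, of a class $\alpha\in K_S^\perp$ with $\alpha^2=-2$. Every isometry $\psi:\Pic S\to\Pic S'$ induces a symplectic isomorphism $JC[2]\to JC'[2]$, and every symplectic isomorphism arises in this way.
\item[(b)] The $(-1)$-curves are the components of the preimages of the bitangents, and they cut out the divisors $D_\theta$ on $C$. The classes of conic bundles on $S$ are the $F=\alpha-K_S$ with $\alpha$ a root. Each has six singular fibres, consisting of two $(-1)$-curves.
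\item[(c)] A del Pezzo surface $T\subset\PP^4$ of degree 4 is the base locus of a diagonalisable pencil of quadrics $\Lambda$, whose singular members are five cones of rank 4. The two families of planes on a cone cut out two pencils of conics with sum $-K_T$, each with four singular members. All conics on $T$ arise in this way. The isometries of $\Pic T$ preserving each of these five pairs of pencils are induced by the sign changes of the diagonal coordinates.
\item[(d)] The blow-up of $T$ at two distinct points is a del Pezzo surface if and only if neither point lies on a line of $T$ and no conic of $T$ contains both.
\end{enumerate}

Let $F=\alpha-K_S$ and $\eta=r(\alpha)$. Restriction to $C$ identifies the pencils $|F|$ and $|K_C+\eta|$. By Lemma \ref{genus2}, \emph{$P_\eta$ is the Jacobian of the double covering of $|F|$ branched at the singular fibres}. If two singular fibres contain the $(-1)$-curves $e$ and $e'$, their Weierstrass points differ by the class of $r(e-e')$. Consequently, if $\psi$ induces $\gamma$, then the bijection that $\psi$ defines between the singular fibres of $|F|$ and $|\psi F|$ corresponds to the map $P_\eta[2]\to P'_{\gamma\eta}[2]$ induced by $\gamma$.

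\section{Non-isotropic Klein coverings}

We begin with the case left aside by Proposition \ref{deck}.

\begin{prop}\label{I2}
Let $(C,V)$ be of type I.2. Every isomorphism $\Phi:P(C,V)\to P(C',V')$ is induced by a geometric triple.
\end{prop}
\begin{proof}
By Proposition \ref{deck}, $(C',V')$ is of type I.2 too. Write $R_0=\{s\}$ and $R_1=\{t\}$, and abbreviate $J_{\{c\}\cup R}$ to $J_{c,R}$. Then
$$P_1=J_{R_2\cup R_3},\qquad P_2=J_{s,R_2}\times J_{t,R_3},\qquad P_3=J_{s,R_3}\times J_{t,R_2}.$$
The group $G$ acts on the $P_i$ by distinct characters, and $j$ acts with opposite signs on the two factors of $P_2$ and of $P_3$. So the five factors are the isotypical components of $P(C,V)$ for the group $B$. Hence $\Phi$ maps $P_1$ to $P_1'$, giving a projectivity $m$, and it maps each elliptic factor $J_{c,R}$ to an elliptic factor $J_{c',R'}$.

Inside $P(C,V)$, the group $J_{c,R}[2]$ is the subgroup $\{[I]:I\subset R\text{ even}\}$ of $P_1[2]$, on which $\Phi$ acts by $[I]\mapsto[m(I)]$. It follows that $m(R)=R'$. Identify $J_{c,R}$ with the double covering branched at $\{c\}\cup R$, with origin over $c$. The isomorphism $J_{c,R}\to J_{c',R'}$ then descends to a projectivity that sends $c$ to $c'$ and agrees with $m$ on the three points of $R$. Thus $m(c)=c'$.

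So $m$ maps $\Delta$ to $\Delta'$ respecting the partitions, and it lifts to an isomorphism $u:(C,V)\to(C',V')$. Since $\Phi(J_{c,R})=J_{m(c),m(R)}$, we have $\Phi(P_i)=P'_{u(\eta_i)}$. Finally, $\Phi$ agrees with $u$ on $P_1[2]=P_2[2]=P_3[2]$.
\end{proof}

\begin{prop}\label{ni}
Every compatible triple between non-isotropic Klein coverings is geometric.
\end{prop}
\begin{proof}
By Proposition \ref{I2} we may assume that neither covering is of type I.2, so all the surfaces are Jacobians of smooth curves. The identification $P_1[2]=V^\perp=P_2[2]$ gives a bijection between the two sets of six branch points. Let $Z\subset\PP^1\times\PP^1$ be its graph. Since $\phi_1$ and $\phi_2$ agree on $V^\perp$,
\begin{equation}\label{graph}
(m_1\times m_2)(Z)=Z'.
\end{equation}

If $(C,V)$ is of type I.1, then $P_i=J_{R_0\cup R_i}$ and $V^\perp$ consists of the even subsets of $R_0$. So the bijection is the identity on $R_0$, and five points of $Z$ lie on the diagonal.

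If $C$ is a quartic, choose roots $\alpha_1,\alpha_2$ over $\eta_1,\eta_2$. Their product is odd, so after a change of sign it is $-1$. The conic bundles $F_i=\alpha_i-K_S$ then satisfy $F_1\cdot F_2=1$, and $S\to|F_1|\times|F_2|$ is a birational morphism. As $S$ has Picard number 8 and no curve of self-intersection less than $-1$, this is the blow-up of six distinct points.

Let $e_1,\dots,e_6$ be the exceptional curves. They are disjoint, so each singular fibre of either bundle contains exactly one of them. The classes $r(e_k-e_l)$ lie in $V^\perp$ and give the differences of Weierstrass points for both $P_1$ and $P_2$. Hence the six points form the set $Z$. In particular no five points of $Z$ lie on a smooth curve of bidegree $(1,1)$, whose strict transform would have self-intersection at most $-3$.

By \eqref{graph}, either both curves are quartics or both coverings are of type I.1. In the first case $m_1\times m_2$ lifts to $S\to S'$. It restricts to an isomorphism $u:C\to C'$ with $u(\eta_i)=\eta_i'$ which induces $m_1$ on $|K_C+\eta_1|$. So $u$ agrees on $V^\perp$ with $\phi_1$, and hence with all the $\phi_i$.

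In the second case $m_1$ sends at least four points of $R_0$ into $R_0'$. By \eqref{graph}, $m_2$ agrees with $m_1$ at these points. So $m_1=m_2$, and likewise $m_1=m_3$. This projectivity maps $R_0\cup R_i$ to $R_0'\cup R_i'$ for each $i$. It lifts to an isomorphism $C\to C'$ that agrees with each $\phi_i$ on 2-torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Type I.2 is covered by Proposition \ref{I2}. In the other cases, an isomorphism of Prym varieties yields a compatible triple by Proposition \ref{deck} and Lemma \ref{descent}. The coverings are then isomorphic by Proposition \ref{ni}.
\end{proof}

\section{Isotropic Klein coverings of hyperelliptic curves}

\begin{prop}\label{isohyp}
Let $C$ be hyperelliptic and $V$ isotropic. If there is a compatible triple from $(C,V)$ to $(C',V')$, then the coverings are isomorphic. If the triple is even, it is geometric.
\end{prop}
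\begin{proof}
Counting the products among the $P_i$ shows that $C'$ is hyperelliptic and that the coverings have the same type. Choose $\gamma$ as in Lemma \ref{parity}, inducing all three $\phi_i$ if the triple is even. The function $\kappa'\gamma-\kappa$ is linear. By \S\ref{hyp}, it vanishes on $\eta_i^\perp$ whenever $P_i$ is a product and $\gamma$ induces $\phi_i$.

\emph{Type II.2.} Here $P_1=J_{R_2\cup R_3}$, $P_2=J_{R_1\cup R_3}$ and $P_3$ is a product. So $\kappa'\gamma-\kappa$ is $0$ or $\langle\,\cdot\,,\eta_3\rangle$. The map $\tau_{\eta_1}\tau_{\eta_2}\tau_{\eta_3}$ acts trivially on each $P_i[2]$, and by \eqref{kappa} it adds $\langle\,\cdot\,,\eta_3\rangle$ to $\kappa$. We may therefore assume that $\kappa'\gamma=\kappa$, so that $\gamma$ is given by a bijection $\Delta\to\Delta'$.

The projectivity $m_2$ agrees with this bijection on $R_1\cup R_3$. So does $m_1$ on $R_2\cup R_3$, up to the transposition of $R_2$ in the odd case. Since they coincide on $R_3$, we have $m_1=m_2$. This projectivity lifts to an isomorphism $(C,V)\to(C',V')$, which induces $\gamma$ in the even case.

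\emph{Type II.1.} Now $\kappa'\gamma-\kappa$ vanishes on $\eta_2^\perp+\eta_3^\perp=JC[2]$, so again $\gamma$ is given by a bijection $\Delta\to\Delta'$. Both $\phi_1$ and $\gamma_1$ preserve $\kappa$, whereas $\tau_{\epsilon_1}$ does not, by \eqref{kappa}. Hence $\gamma$ induces all three $\phi_i$. So each elliptic curve $J_{R_i\cup R_j}$ is isomorphic to $J_{\gamma(R_i\cup R_j)}$ by a map inducing $\gamma$ on 2-torsion. In other words, $\gamma$ preserves the cross-ratios of each quadruple $R_i\cup R_j$.

Write $R_i=\{s_i,t_i\}\subset\CC$ and $g_i=(x-s_i)(x-t_i)/(s_i-t_i)$. Define $g_i'$ in the same way from $\gamma(s_i),\gamma(t_i)$. The discriminant gives a non-degenerate bilinear form on polynomials of degree at most 2, for which
$$(g_i,g_j)=1-2\,\frac{(s_i-s_j)(t_i-t_j)}{(s_i-t_i)(s_j-t_j)}.$$
So the $g_i$ and the $g_i'$ have the same Gram matrix. Since $(g_0,g_1)\ne\pm1$, the plane spanned by $g_0,g_1$ is non-degenerate. The Gram matrix determines the projections of $g_2,g_3$ to this plane, and their normal components up to a common sign. Hence some element of $O_3(\CC)=\{\pm1\}\times PGL_2(\CC)$ sends each $g_i$ to $g_i'$.

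Thus there is a projectivity which agrees on $\Delta$ either with $\gamma$, or with $\gamma$ composed with the simultaneous exchange $s_i\leftrightarrow t_i$. That exchange acts trivially on every $J_{R_i\cup R_j}[2]$, so the triple is geometric.
\end{proof}

\section{Isotropic Klein coverings of plane quartics}

Let $C$ be a smooth quartic and $V$ isotropic. As recalled in the introduction, $V$ corresponds to a syzygetic tetrad of bitangents $x_1,x_2,l_1,l_2$ (\cite[\S\S5.4, 6.1]{D}). If $q$ is a suitably scaled equation of the contact conic, then $C$ is given by $q^2=16x_1x_2l_1l_2$. Since $C$ is smooth, $q$ does not vanish where two of the four lines meet. Completing the square, we find coordinates $(x_1:x_2:z)$ in which
\begin{equation}\label{normal}
C:\ q^2=16\,x_1x_2l_1l_2,\qquad q=z^2-c(x),\qquad l_i=(Mx)_i-a_iz,
\end{equation}
with $c$ a binary quadratic form. The contact conic is singular if and only if $c=b(x)^2$ for some $b(x)=b_1x_1+b_2x_2$, and then $(C,V)=C(a,b,M)$. Writing $\theta(l)$ for the theta characteristic of a bitangent $l$, we name the four lines so that
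$$\eta_1=\theta(x_1)-\theta(l_1),\qquad\eta_2=\theta(x_2)-\theta(l_1),\qquad\eta_3=\theta(l_2)-\theta(l_1).$$

On the surface $S:v^2=q^2-16x_1x_2l_1l_2$, the $(-1)$-curves
$$e_1=\{l_1=0,\ v=q\},\qquad e_2=\{l_2=0,\ v=-q\}$$
are disjoint. Contract them to points $p_1,p_2$ of a del Pezzo surface $T\subset\PP^4$ of degree 4, with pencil of quadrics $\Lambda$ and hyperplane class $A=-K_S+e_1+e_2$. Let $L$ be the line through $p_1$ and $p_2$, and put $a(y)=a_1y_1+a_2y_2$.

\begin{lem}\label{model}
There are coordinates $(x_1:x_2:y_1:y_2:w)$ on $\PP^4$ with the following properties.
\begin{enumerate}
\item The pencil $\Lambda$ is spanned by
$$Q_0:\ x_1x_2=y_1y_2,\qquad Q:\ w^2=a(y)^2+c(x)+2y^tMx.$$
The line $L=\{x=0,\ w=a(y)\}$ lies on $Q$. Its points $p_1$ and $p_2$ are given by $y_2=0$ and $y_1=0$ respectively.
\item For $i=1,2$, let $F_i$ be the class of the conic $T\cap\{y_2=x_i=0\}$. Then $r(F_i+K_S)=\eta_i$. The singular fibres of $|F_i|$ on $S$ are the four singular fibres on $T$ and the two fibres containing $e_1$ and $e_2$.
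\item The class $F_3=A-2e_2$ is a conic bundle with $r(F_3+K_S)=\eta_3$. Taking the tangent hyperplane at $p_2$ identifies $\Lambda$ with $|F_3|$. The cone with pencils $F$ and $A-F$ gives the singular fibre with components $F-e_2$ and $A-F-e_2$. The quadric $Q$ is smooth and gives the singular fibre containing $e_1$.
\end{enumerate}
\end{lem}
\begin{proof}
The rational sections $y_1=(q+v)/(4l_1)$ and $y_2=(q-v)/(4l_2)$ of $-K_S$ have polar divisors $e_1$ and $e_2$. So $x_1,x_2,z,y_1,y_2$ is a basis of $H^0(A)$, in which $p_i$ is the coordinate point of $y_i$. These sections satisfy
$$y_1y_2=x_1x_2,\qquad q=2(l_1y_1+l_2y_2).$$
Putting $w=z+a(y)$ gives (1).

The fibre of $|F_i|$ through $p_1$ consists, on $S$, of $e_1$ and a $(-1)$-curve over $x_i=0$. So $F_i|_C=\theta(l_1)+\theta(x_i)=K_C+\eta_i$. The rest of (2) follows from (c) and (d).

The class $F_3+K_S=e_1-e_2$ is a root over $\eta_3$. The members of $|F_3|$ are cut by the hyperplanes containing the tangent plane of $T$ at $p_2$, and these are the tangent hyperplanes of the members of $\Lambda$. The tangent hyperplane of a cone cuts out its two conics through $p_2$, neither of which contains $p_1$. The tangent hyperplane of a member of $\Lambda$ contains $p_1$ exactly when that member contains $L$. This proves (3).
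\end{proof}

Forgetting $w$ defines a double covering $\rho:T\to\{x_1x_2=y_1y_2\}=|F_1|\times|F_2|$.

\begin{prop}\label{quartic}
Consider a compatible triple from the covering \eqref{normal} to $(C',V')$.
\begin{enumerate}
\item If it is even, then it is geometric.
\item If it is odd, then $c=b(x)^2$ for some $b$, the quartic $C(b,a,M^t)$ is smooth, and $(C',V')\simeq C(b,a,M^t)$.
\end{enumerate}
\end{prop}

The sign of $b$ is irrelevant in (2), since it is absorbed by $z\mapsto-z$.

\begin{proof}
The group $V'$ is isotropic and no $P_i'$ is a product, so $C'$ is a quartic. Lift $\gamma$ to an isometry $\psi:\Pic S\to\Pic S'$. Contract the disjoint $(-1)$-curves $e_i'=\psi(e_i)$ to points $p_i'$ of a quartic del Pezzo surface $T'$. Let $L'$ be the line through these points and $Q'\in\Lambda'$ the quadric containing it. Put $F_i'=\psi(F_i)$. The descriptions of singular fibres in Lemma \ref{model} apply to $S'$ as well.

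By \S\ref{dP}, the projectivity $m_i:|F_i|\to|F_i'|$ matches the singular fibres in the same way as $\psi$, with one exception. In the odd case $m_1$ sends the fibres containing $e_1,e_2$ to those containing $e_2',e_1'$, because $r(e_1-e_2)=\eta_3$ represents $\epsilon_1$.

In particular, $m_3:\Lambda\to\Lambda'$ matches the five cones as $\psi$ does and sends $Q$ to $Q'$. Diagonalising both pencils, we find an isomorphism $T\to T'$ inducing $m_3$. By (c), after composing with a sign change it also induces $\psi|_{\Pic T}$. We use it to identify $T'$ with $T$. Then $m_3$ is the identity, so
$$L'\subset Q.$$
Each of $m_1,m_2$ fixes the four singular fibres of its pencil on $T$, so it is the identity too.

In the even case this means that $\rho(p_i')=\rho(p_i)$ for $i=1,2$. Hence $L'$ lies in $Q\cap\{x=0\}=\{x=0,\ w=\pm a(y)\}$. The involution $w\mapsto-w$ acts trivially on $|F_1|$, $|F_2|$ and $\Lambda$. Applying it if necessary, we get $L'=L$ and therefore $p_i'=p_i$. We obtain an isomorphism $S\to S'$ inducing $m_1,m_2,m_3$. Its restriction to $C$ sends $\eta_i$ to $\eta_i'$ and agrees with $\phi_i$ on $P_i[2]$. This proves (1).

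In the odd case $p_1'$ lies on the fibre of $|F_1|$ through $p_2$, which is $y_1=x_2=0$. It also lies on the fibre of $|F_2|$ through $p_1$, which is $y_2=x_2=0$. So $p_1'$ satisfies $y=0$ and $x_2=0$. Similarly $p_2'$ satisfies $y=0$ and $x_1=0$. Thus the conic $Q\cap\{y=0\}$, with equation $w^2=c(x)$, contains the line $L'$. It follows that
$$c=b(x)^2,\qquad L'=\{y=0,\ w=b(x)\}$$
for a linear form $b$.

The anticanonical map of $S'$ is the projection $(y_1:y_2:z')$ from $L'$, where $z'=w-b(x)$. Put $q'=z'^2-a(y)^2$ and $l_i'=(M^ty)_i-b_iz'$. The equation of $Q$ becomes $q'=2(l_1'x_1+l_2'x_2)$, and the forms $l_i'$ are non-zero because $Q$ is smooth. So the function field of $S'$ is generated over the plane by $v'=2(l_1'x_1-l_2'x_2)$, and
$$v'^2=q'^2-16\,y_1y_2l_1'l_2'.$$
The smooth branch quartic $C'$ is therefore $C(b,a,M^t)$. The tangent plane of $T$ at $p_1'$ is $x_2=l_1'=0$, so $e_1'$ lies over $l_1'=0$. The conic of $|F_i|$ through $p_1'$ lies over $y_i=0$. Hence $\eta_i'=\theta(y_i)-\theta(l_1')$ for $i=1,2$, which identifies $V'$.
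\end{proof}

We now show that the second possibility occurs at every point of $\cD$.

\begin{prop}\label{exists}
If $C(a,b,M)$ is smooth, then $C(b,a,M^t)$ is smooth and the two Klein coverings have isomorphic polarised Prym varieties.
\end{prop}
\begin{proof}
Take $c=b(x)^2$ in Lemma \ref{model}. The line $L'=\{y=0,\ w=b(x)\}$ lies on $Q$ and not on $Q_0$. It meets $T$ at two points $p_1'$ and $p_2'$, given by $x_2=0$ and $x_1=0$.

We check the conditions in (d). A line $\ell\subset T$ satisfies $\ell\cdot(F_1+F_2)=1$, so it lies in a singular member of $|F_1|$ or $|F_2|$. The members of these pencils through $p_1'$ or $p_2'$ also pass through $p_1$ or $p_2$, so they are smooth. Thus neither $p_i'$ lies on a line. A conic through both points would span a plane containing $L'$ and lying on a cone of $\Lambda$. This is impossible, since the only member of $\Lambda$ containing $L'$ is the smooth quadric $Q$.

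So the blow-up $S'$ of $T$ at $p_1',p_2'$ is a del Pezzo surface of degree 2. Let $C'$ be its branch quartic. Let $\psi:\Pic S\to\Pic S'$ be the identity on $\Pic T$ and send $e_i$ to the exceptional curve $e_i'$ over $p_i'$. Let $\gamma$ be the induced symplectic isomorphism and $V'=\gamma(V)$.

The identity maps of $|F_1|$, $|F_2|$ and $\Lambda$ carry the six singular fibres for $S$ to the six singular fibres for $S'$. They lift to isomorphisms of the genus 2 curves, and so define a triple. They match singular fibres as $\psi$ does, except that in $|F_1|$ the fibres containing $e_1,e_2$ go to those containing $e_2',e_1'$. The triple is therefore odd. By Lemma \ref{parity} it descends to an isomorphism of Prym varieties, and Proposition \ref{quartic}(2) identifies $(C',V')$ with $C(b,a,M^t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
By Proposition \ref{deck} and Lemmas \ref{descent} and \ref{parity}, two isotropic coverings with isomorphic Prym varieties are related by an even or an odd triple. The description of the fibres follows from Propositions \ref{isohyp}, \ref{quartic} and \ref{exists}.

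Take $a=(0,0)$, $b=(2,0)$ and $M=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. After replacing $z$ by $2z$, the quartics $C(a,b,M)$ and $C(b,a,M^t)$ become those of \eqref{example}. A singular point of the first would satisfy $z^2=x^2$ or $z=0$. It would then give a multiple root of $xy(x^2-y^2)$ or of $x(x^3-x^2y+y^3)$, and there is none. The two contact conics have ranks 2 and 1, so the coverings are not isomorphic.

The parameters $(a,b,M)$ of smooth quartics thus form a non-empty open set $U\subset\CC^8$, and its image $\cD$ is irreducible. The two morphisms $U\to\cR_3^{iso}$ given by $C(a,b,M)$ and $C(b,a,M^t)$ differ at one point, hence on a dense open set. Finally, in any family of non-hyperelliptic coverings, $\cD$ is locally defined by the single equation $\det q=0$. It is nowhere dense, since $c$ can be perturbed in \eqref{normal}. So $\dim\cD=5$.
\end{proof}

\begin{rem}
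The three Prym surfaces in \eqref{example} can be compared by hand. For a quartic $q^2=q_1q_2$, the Prym surface is the Jacobian of $s^2=-\det(q_1+2tq+t^2q_2)$, see \cite{Br}. Splitting the four bitangents of the first curve into pairs gives, up to constants, the polynomials
$$t(4t^4-8t^3+1),\qquad t(t^4-8t^3+6t^2+1),\qquad t(t^4+8t^3-6t^2+1).$$
The second curve gives the same three branch sets after the substitutions $t\mapsto-t$, $t\mapsto1/t$ and $t\mapsto t$ respectively. Exactly one substitution exchanges $0$ and $\infty$, as expected of an odd triple.
\end{rem}

\section{Application to coverings with group $\ZZ_2^k$}

Propositions \ref{ni}, \ref{isohyp} and \ref{quartic} show that every even triple is geometric. For a larger subgroup of $JC[2]$, it remains to find a suitable even triple.

\begin{proof}[Proof of Theorem \ref{higher}]
Suppose that $P(C,W)\simeq P(C',W')$ with $|W|=|W'|=2^k\geq8$. Proposition \ref{deck} and Lemma \ref{descent} give $\lambda:W\to W'$ and the isomorphisms $\phi_\eta$. Compatible triples preserve isotropy and the points $\epsilon_i$. So $\lambda$ preserves the Weil pairing, and
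\begin{equation}\label{onW}
\phi_\eta(\zeta)=\lambda\zeta\ \text{ in }P'_{\lambda\eta}[2]\qquad\text{for all }\zeta\in W\cap\eta^\perp.
\end{equation}
We claim that some Klein subgroup $V\subset W$ has an even triple and satisfies $W=V+(W\cap\eta_1^\perp)$. If $W$ is not isotropic, any non-isotropic $V$ will do, by Lemma \ref{parity}.

Otherwise $k=3$ and $W=W^\perp$. Put $H=JC[2]$, and identify it with $JC'[2]$ by a symplectic extension of $\lambda$. Each $\phi_\eta$ then acts symplectically on $\eta^\perp/\langle\eta\rangle$. It is the identity on $W/\langle\eta\rangle$ by \eqref{onW}, hence also on the dual space $\eta^\perp/W$. For $x,y\in H/W$, choose a non-zero $\eta\in W$ orthogonal to both and put
$$\omega(x,y)=\langle\phi_\eta x-x,\ y\rangle.$$
This expression is symmetric in $x$ and $y$, because $\phi_\eta$ is symplectic.

Fix $y\neq0$. All the admissible $\eta$ lie in the Klein group $V_y=W\cap y^\perp$. If $\bar\phi$ is the automorphism \eqref{phibar} of $H/V_y$, then $\omega(x,y)=\langle\bar\phi x-x,y\rangle$. So $\omega$ is independent of the choice of $\eta$ and linear in $x$. It is therefore a symmetric bilinear form.

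Define $\nu:H/W\to W$ by $\langle\nu x,y\rangle=\omega(x,y)$. Since $\omega$ is symmetric, the map $\gamma(x)=x+\nu x$ is symplectic. It fixes $W$ pointwise. It induces $\phi_\eta$ on $\eta^\perp/\langle\eta\rangle$ for every $\eta$, because $W/\langle\eta\rangle$ and $\eta^\perp/W$ are dual. Thus the triple of every Klein subgroup of $W$ is even, which proves the claim.

The triple of $V$ is then geometric. So there is an isomorphism $u:C\to C'$ with $u(\eta_i)=\lambda\eta_i$ which agrees with $\phi_{\eta_1}$ on $\eta_1^\perp/\langle\eta_1\rangle$. By \eqref{onW}, $u$ maps $W\cap\eta_1^\perp$ into $W'$. Hence $u(W)=W'$.
\end{proof}

Our arguments rely on the double coverings contained in $\tC\to C$, and they leave the following question open.

\begin{question}
Let $p$ be an odd prime. Is every \'etale $\ZZ_p\times\ZZ_p$-covering of a genus 3 curve determined by its polarised Prym variety?
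\end{question}

\begin{thebibliography}{BNOS}

\bibitem[BNOS]{BNOS} P. Bor\'owka, J. C. Naranjo, A. Ortega, A. Shatsila, \textit{Finiteness and injectivity of Prym maps for cyclic coverings}. Preprint: arXiv:2510.01330.

\bibitem[BO20]{BO20} P. Bor\'owka, A. Ortega, \textit{Klein coverings of genus 2 curves}. Trans. Amer. Math. Soc. \textbf{373} (2020), 1885--1907.

\bibitem[BO24]{BO24} P. Bor\'owka, A. Ortega, \textit{Involutions on hyperelliptic curves and Prym maps}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (2024), arXiv:2302.13041.

\bibitem[BO26]{BO26} P. Bor\'owka, A. Ortega, \textit{Klein coverings over hyperelliptic genus 3 curves}. Preprint: arXiv:2602.18969.

\bibitem[BS]{BS} P. Bor\'owka, A. Shatsila, \textit{Generic Prym-Torelli theorem for cyclic coverings}. Preprint: arXiv:2611.40838.

\bibitem[Br]{Br} N. Bruin, \textit{The arithmetic of Prym varieties in genus 3}. Compos. Math. \textbf{144} (2008), 317--338.

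\bibitem[D]{D} I. Dolgachev, \textit{Classical algebraic geometry. A modern view}. Cambridge University Press (2012).

\bibitem[DO]{DO} I. Dolgachev, D. Ortland, \textit{Point sets in projective spaces and theta functions}. Ast\'erisque \textbf{165} (1988).

\bibitem[M]{M} D. Mumford, \textit{Prym varieties I}. In: Contributions to analysis, Academic Press, New York (1974), 325--350.

\bibitem[Sh]{Sh} A. Shatsila, \textit{Theta-duality and Prym-Torelli for cyclic covers of hyperelliptic curves}. Preprint: arXiv:2609.14135.

\bibitem[Sk]{Sk} A. Skorobogatov, \textit{Del Pezzo surfaces of degree 4 and their relation to Kummer surfaces}. Enseign. Math. (2) \textbf{56} (2010), 73--85.

\bibitem[V]{V} A. Verra, \textit{The fibre of the Prym map in genus three}. Math. Ann. \textbf{276} (1987), 433--448.

\end{thebibliography}
\end{document}
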